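# Supercompliers without Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supercompliers take up a treatment because they are assigned to it, and gain from taking it up. Comey, Eng, Leung and Pei identify their characteristics when the outcome is binary, no one defies the assignment, and no one is harmed. We remove all three conditions. For any real outcome and any caps on the shares of defiers and of harmed individuals, we derive sharp bounds on supercomplier characteristics. The bounds on the supercomplier share are explicit when either monotonicity assumption is kept and when both are dropped. We also give necessary and sufficient conditions for point identification, the identified set for the supercompliers' joint distribution of potential outcomes, and the sharp testable implications of each model.

## 1 Introduction

The framework of Imbens and Angrist (1994) ties an instrumental variable estimand to the compliers, and Abadie (2003) shows how to describe them. Comey, Eng, Leung and Pei (2024; henceforth CELP) go one step further and describe the *supercompliers*, the compliers whose outcome is raised by treatment. Their main result, found independently by Yu (2024), is that

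$$
\frac{E[h(X)Y\mid Z=1]-E[h(X)Y\mid Z=0]}{E[Y\mid Z=1]-E[Y\mid Z=0]} \tag{1}
$$

equals the supercomplier mean of a characteristic $h(X)$. Beyond a valid instrument $Z$, the result needs three restrictions: the outcome $Y$ is binary, there are no defiers (treatment monotonicity), and treatment harms no one (outcome monotonicity).

Each restriction limits its use. For an outcome such as earnings, CELP show that (1) weights each supercomplier by her gain, so it describes where the gains go rather than who gains. When some people are harmed, they express the bias of (1) in terms of unidentified quantities. They maintain treatment monotonicity throughout.

In this paper, we determine what the data reveal about supercompliers without these restrictions. The outcome may be discrete, continuous or mixed. We replace the two monotonicity assumptions by a cap $\delta$ on the share of defiers and a cap $\varepsilon$ on the share harmed. The CELP model is $\delta=\varepsilon=0$, and the model with no monotonicity at all is $\delta=\varepsilon=1$.

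We first find the sharp bounds on the supercomplier share at each covariate value, for every $(\delta,\varepsilon)$. The upper bound is a maximization over two scalars. The lower bound is a convex program, which we solve on the three edges $\varepsilon=1$, $\varepsilon=0$ and $\delta=0$. These edges contain all four ways of keeping or dropping the two assumptions. The share bounds then give sharp bounds on every supercomplier characteristic. They also show exactly when point identification holds. Even under both monotonicity assumptions, it can fail as soon as the outcome takes three values, and (1) can lie outside the identified set.

Several pieces of this problem have been solved before. With known marginal distributions, bounds on the probability of benefit go back to Makarov (1981); see Fan and Park (2010). Lu, Ding and Dasgupta (2018) obtain them for compliers with ordinal outcomes and no defiers, which is our corner $(0,1)$. Kim (2014), Huang et al. (2017) and arXiv:2607.14414 study such probabilities when harm is ruled out, as in our corner $(0,0)$. Kwon and Roth (2024) use total variation to bound the share affected, and Kaji and Cao (2023) bound the share of winners in groups defined by the untreated outcome. Allowing for defiers, Kitagawa (2021) and Noack (2021) bound *marginal* outcome distributions, and our Lemma 1 is their decomposition. Gabriel, Sachs and Jensen (2023) compute symbolic bounds on the population-wide probability of benefit for outcomes with up to seven levels.

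With finite supports, bounds of our kind are values of linear programs (Balke and Pearl 1997), and caps on defiers and harm fit that framework (Bai, Shaikh and Vytlacil 2026). Our passage from conditional shares to a ratio is Dinkelbach's (1967) method, which Ji, Lei and Spector (2023) and Semenova, Khandamiryan and Korobka (2026) apply to partially identified strata. Our contribution is to solve the conditional problem for supercompliers, with an arbitrary outcome distribution. To our knowledge, the formulas that allow for defiers, the treatment of both caps at once, and the resulting characterizations are new.

## 2 Identification

### 2.1 Theoretical Framework

The instrument $Z$ and the treatment $D$ are binary, the outcome $Y$ is real, and $X$ is a vector of baseline covariates. Potential treatments are $D_0,D_1$ and potential outcomes are $Y_0,Y_1$. Following CELP, we write $G=cc$ for the supercomplier event $\{D_1>D_0,\ Y_1>Y_0\}$.

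**Assumption 1 (IV).**
1. *Random Assignment:* $(Y_0,Y_1,D_0,D_1)$ *is independent of* $Z$ *given* $X$*, and* $0<\Pr(Z=1\mid X)<1$.
2. *Exclusion:* $D=D_Z$ *and* $Y=Y_D$.

**Assumption 2 (Capped Violations).** *For given* $\delta,\varepsilon\in[0,1]$:
1. *Defiers:* $\Pr(D_1<D_0\mid X)\le\delta$.
2. *Harm:* $\Pr(Y_1<Y_0\mid X)\le\varepsilon$.

The caps may be measurable functions of $X$. CELP's unconditional randomization is the case in which $\Pr(Z=1\mid X)$ is constant.

Until Section 2.3 we fix a covariate value $x$ and suppress it. The data are the four measures

$$
P_d(B)=\Pr(Y\in B,D=d\mid Z=1,X=x),\qquad Q_d(B)=\Pr(Y\in B,D=d\mid Z=0,X=x).
$$

Let $P=P_0+P_1$ and $Q=Q_0+Q_1$. Inequalities between measures hold setwise, and $\wedge$, $\vee$ and $(\cdot)_\pm$ act pointwise on densities. We write $|\mu|$ for the mass of a nonnegative measure and $\mu(\le y)$ for $\mu((-\infty,y])$. Suprema and infima in $y$ run over $[-\infty,\infty]$. Define

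$$
\phi=|P_1|-|Q_1|,\qquad \Delta(y)=Q(\le y)-P(\le y),
$$

$$
c_0=(Q_0-P_0)_+,\qquad c_1=(P_1-Q_1)_+,\qquad e=c_0-c_1 .
$$

Here $\phi$ is the first stage, which may have either sign, and $c_d$ is the part of the data that must come from compliers.

A distribution of $(Y_0,Y_1,D_0,D_1)$ given $X=x$ is *compatible* if it satisfies Assumption 2 and induces the four measures. Let $L$ and $U$ be the infimum and supremum of $\Pr(G=cc\mid X=x)$ over compatible distributions. A pair of measures $(\mu_0,\mu_1)$ is *admissible* if

$$
c_0\le\mu_0\le Q_0,\qquad c_1\le\mu_1\le P_1,\qquad |\mu_0|=|\mu_1|=m\le\phi+\delta .
$$

**Lemma 1.** *Under Assumptions 1 and 2.1, the measures* $\mu_d=\Pr(Y_d\in\cdot\,,D_1>D_0\mid X=x)$ *form an admissible pair, and the corresponding measures for defiers are* $\mu_0+P_0-Q_0$ *and* $\mu_1+Q_1-P_1$*. Conversely, take any admissible pair, any coupling of it, and any coupling of the two defier measures. These arise from a distribution that induces the data, satisfies Assumption 2.1, and has* $Y_1=Y_0$ *for always takers and never takers.*

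Proofs are collected in the Appendix.

### 2.2 The Supercomplier Share

The complier share $m$ of an admissible pair ranges over the interval

$$
M=[\underline m,\overline m],\qquad \underline m=\max\{|c_0|,|c_1|\},\qquad \overline m=\min\{|Q_0|,|P_1|,\phi+\delta\}.
$$

Given $m\in M$, the most favorable pair gives compliers the lowest available untreated outcomes and the highest available treated outcomes. Its distribution functions are

$$
F_0^m(y)=\min\{Q_0(\le y),\,m-c_0(>y)\},\qquad F_1^m(y)=\max\{c_1(\le y),\,m-P_1(>y)\}.
$$

Let $q_d^m(t)=\inf\{y:F^m_d(y)\ge t\}$, and define

$$
r_c(m)=\sup_y\,(F_1^m-F_0^m),\qquad r_f(m)=\sup_y\,(\Delta+F_1^m-F_0^m),
$$

$$
S(m,r)=\operatorname{Leb}\{t\in(0,m-r):q_1^m(t+r)>q_0^m(t)\}.
$$

The first two quantities are the least possible shares of harmed compliers and harmed defiers. The third counts the compliers who gain when each is moved up $r$ ranks.

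**Proposition 1.** *Let* $\delta,\varepsilon\in[0,1]$*, and suppose a compatible distribution exists. The identified set for* $\Pr(G=cc\mid X=x)$ *is* $[L,U]$ *or* $[L,U)$*, where*

$$
U=\sup\big\{S(m,r):\ m\in M,\ \ r_c(m)\le r\le\min\{m,\ \varepsilon-r_f(m)\}\big\}, \tag{2}
$$

$$
L=\min_\eta\ \max\big\{\sup H,\ \ |\eta_+|+\sup(\Delta-H)-\varepsilon\big\}. \tag{3}
$$

*In (3),* $H(y)=\eta(\le y)$*, and* $\eta$ *ranges over the signed measures with* $\eta(\mathbb R)=0$ *and*

$$
c_0-P_1\le\eta\le Q_0-c_1,\qquad |c_0|+|(\eta-e)_+|\le\phi+\delta,\qquad \sup(-H)+\sup(\Delta-H)\le\varepsilon. \tag{4}
$$

We next solve (3) on three edges of the square of caps. Let

$$
\rho_0=(c_0-P_1)_+,\qquad \rho_1=(c_1-Q_0)_+,\qquad \Phi(\xi,\zeta)=\sup_y\{\Delta(y)_++\xi(\le y)+\zeta(>y)\}.
$$

**Proposition 2.** *Suppose a compatible distribution exists.*

*(a) (Harm unrestricted.) If* $\varepsilon=1$*, then for every* $\delta$,

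$$
L=\sup_y\max\big\{c_0(\le y)-P_1(\le y),\ \ c_1(>y)-Q_0(>y),\ \ c_0(\le y)+c_1(>y)-\phi-\delta\big\},
$$

$$
U=\inf_y\big[\min\{Q_0(<y),\ \overline m-c_0(\ge y)\}+\min\{P_1(>y),\ \overline m-c_1(\le y)\}\big].
$$

*When* $\delta=1$*, the third term in* $L$ *can be dropped.*

*(b) (No harm.) If* $\varepsilon=0$*, then for every* $\delta$,

$$
L=\max\big\{\Phi(\rho_1,\rho_0),\ \ \Phi(\rho_1,e_+)+\Phi(e_-,\rho_0)+|c_0\wedge c_1|-\phi-\delta\big\},
$$

$$
U=\sup\{S(m,0):m\in M,\ F_0^m-F_1^m\ge\Delta_+\}.
$$

*When* $\delta=1$*, the lower bound is* $\Phi(\rho_1,\rho_0)$.

*(c) (No defiers.) If* $\delta=0$*, then for every* $\varepsilon$,

$$
L=\max\{\sup\Delta,\ |(Q-P)_+|-\varepsilon\},\qquad U=\sup\{S(\phi,r):\sup(-\Delta)\le r\le\min\{\phi,\varepsilon\}\}.
$$

The lower bounds have a counting interpretation. In part (a), at least $c_0(\le y)$ compliers start at or below $y$, and at most $P_1(\le y)$ end there. The excess must have gained. In part (b), the three terms of $\Phi(\rho_1,\rho_0)$ count disjoint sets of supercompliers: those who must cross $y$, those who must end at or below it, and those who must start above it.

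### 2.3 Supercomplier Characteristics

We now restore the dependence on $x$. Let $s(x)=\Pr(G=cc\mid X=x)$. Among supercompliers, $X$ has density $s/E[s(X)]$ relative to its population distribution. Statements about this distribution refer to models with $\Pr(G=cc)>0$.

**Proposition 3.** *Suppose a compatible distribution exists for almost every* $x$*, and* $E[U(X)]>0$.

*(a) Assumptions 1 and 2 imply* $L\le s\le U$ *almost surely. Conversely, every measurable* $s$ *with* $s(x)\in[L(x),U(x))\cup\{L(x)\}$ *is generated by a model that satisfies both assumptions and induces the observed distribution.*

*(b) If* $E|h(X)|<\infty$*, the identified set for* $E[h(X)\mid G=cc]$ *is an interval with endpoints*

$$
\theta_L=\sup\{t:E[(h(X)-t)_+L(X)-(t-h(X))_+U(X)]\ge0\},
$$

$$
\theta_U=\inf\{t:E[(h(X)-t)_+U(X)-(t-h(X))_+L(X)]\le0\}.
$$

*(c) The distribution of* $X$ *among supercompliers is point identified if and only if* $L(X)=U(X)$ *almost surely or* $X$ *is almost surely constant on* $\{U(X)>0\}$.

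**Remark 1. (Group Shares)** When the denominators are positive, part (b) gives the sharp bounds

$$
\frac{E[L1_B]}{E[L1_B]+E[U1_{B^c}]}\le\Pr(X\in B\mid G=cc)\le\frac{E[U1_B]}{E[U1_B]+E[L1_{B^c}]}.
$$

A planner may also want to know how the beneficiaries would have fared without treatment, or how much they gain. The next result covers these questions. At a fixed $x$, let $\sigma=\Pr((Y_0,Y_1)\in\cdot\,,G=cc\mid X=x)$, with marginals $\sigma_0$ and $\sigma_1$.

**Proposition 4.** *A measure* $\sigma$ *on* $\{y_1>y_0\}$ *arises from a compatible distribution if and only if* $\sigma_0\le Q_0$*,* $\sigma_1\le P_1$*, and the data with* $(Q_0,P_1)$ *replaced by* $(Q_0-\sigma_0,P_1-\sigma_1)$ *make program (3) feasible with value zero. For* $\delta=\varepsilon=1$*, the last condition says that, for all* $y$,

$$
(Q_0-P_0-\sigma_0)_+(\le y)\le(P_1-\sigma_1)(\le y),\qquad (P_1-Q_1-\sigma_1)_+(>y)\le(Q_0-\sigma_0)(>y).
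$$

### 2.4 The Monotonicity Assumptions

#### 2.4.1 Assumption Testing

The preceding results presume that the caps are consistent with the data. This can be checked.

**Proposition 5.** *A compatible distribution exists at* $x$ *if and only if* $r_c(m)+r_f(m)\le\varepsilon$ *for some* $m\in M$*. On the three edges, this is equivalent to the following.*

*(a) For* $\varepsilon=1$: $\underline m\le\overline m$.

*(b) For* $\varepsilon=0$: $\Phi(c_1,c_0)\le\phi+\delta$ *and, for all* $y$,

$$
(P_1\vee Q_1)(\le y)\le\min\{P(\le y),Q(\le y)\},\qquad (P_0\vee Q_0)(>y)\le\min\{P(>y),Q(>y)\}. \tag{5}
$$

*When* $\delta=1$*, condition (5) alone suffices.*

*(c) For* $\delta=0$: $P_1\ge Q_1$*,* $Q_0\ge P_0$ *and* $\Delta\ge-\varepsilon$.

At $\delta=1$, part (a) is the instrumental inequality, whose sharpness is shown by Kitagawa (2021). Part (c) contains the conditions of Kitagawa (2015) at $\varepsilon=1$ and those of CELP at $\varepsilon=0$. Condition (5) is the sharp implication of outcome monotonicity when treatment monotonicity is dropped. Machado, Shaikh and Vytlacil (2019) give related conditions for binary outcomes, and Kaido and Ponomarev (2025) give a general graph-based method for testing shape restrictions.

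#### 2.4.2 Imposing Both Assumptions

We close by asking how far CELP's point identification extends within their own model. Let $w=c_0\wedge c_1$ be the overlap of the two complier outcome distributions, and let $g(y)=\min\{\Delta(y-),\Delta(y)\}$. Define $\bar w\le w$ as follows:

- At each atom $y$ of $w$, set $\bar w\{y\}=\min\{w\{y\},g(y)\}$.
- Away from the atoms, $\bar w$ is the restriction of $w$ to $\{g>0\}$.

**Proposition 6.** *Let* $\delta=\varepsilon=0$*, and suppose a compatible distribution exists. The identified set for* $\sigma_0$ *is* $\{(Q-P)_++v:0\le v\le\bar w\}$*. Hence*

$$
L=|(Q-P)_+|,\qquad U=L+|\bar w|,
$$

*and* $L=U$ *if and only if* $w(\{g>0\})=0$.

**Remark 2. (Binary Outcomes)** If $Y\in\{0,1\}$, then $g(0)=g(1)=0$. So $L=U=\Delta(0)$, the conditional reduced form. Under unconditional randomization, Proposition 3 then returns (1), which is CELP's result.

**Remark 3. (Other Outcomes)** With three outcome values, the share is not point identified whenever both complier distributions put mass on the middle value and $\Delta$ is positive on both sides of it. If $Y$ is continuous and $\Delta>0$ throughout the interior of the convex hull of its support, then $U=\phi$. The data then cannot rule out that every complier is a supercomplier.

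## 3 Numerical Application

Let $Y\in\{0,1,2\}$, and let $X$ be binary with equal probabilities and independent of $Z$. We list each measure as its three point masses, in percent.

- In both groups, $P_0=(10,5,5)$ and $Q_1=(5,5,10)$.
- For $X=1$, $Q_0=(50,20,10)$ and $P_1=(10,45,25)$.
- For $X=0$, $Q_0=(40,15,25)$ and $P_1=(10,15,55)$.

These data are consistent with both monotonicity assumptions. Proposition 2 and Remark 1 give the following sharp bounds.

| Monotonicity imposed | $(\delta,\varepsilon)$ | $s(1)$, percent | $s(0)$, percent | $\Pr(X=1\mid G=cc)$ |
|---|---|---|---|---|
| Both | $(0,0)$ | $[35,45]$ | $[25,35]$ | $[0.500,0.643]$ |
| Treatment only | $(0,1)$ | $[35,55]$ | $[25,40]$ | $[0.467,0.688]$ |
| Outcome only | $(1,0)$ | $[35,65]$ | $[25,50]$ | $[0.412,0.722]$ |
| Neither | $(1,1)$ | $[30,70]$ | $[20,55]$ | $[0.353,0.778]$ |

The reduced forms are $0.45$ for $X=1$ and $0.50$ for $X=0$, so (1) with $h(X)=X$ equals $0.474$. Under CELP's assumptions, group $X=1$ therefore receives less than half of the gains, although it contains at least half of the supercompliers. The bounds remain informative when both assumptions are dropped.

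## 4 Conclusion

We have characterized what a binary instrument reveals about supercompliers, for any real outcome and any degree of departure from treatment and outcome monotonicity. CELP's identification result is the case in which the bounds collapse.

Two matters remain open. When $\delta>0$ and $0<\varepsilon<1$, our lower bound is exact but is given by the convex program (3) rather than by a formula. We also do not develop estimation and inference, for which the methods of Ji, Lei and Spector (2023) and Semenova, Khandamiryan and Korobka (2026) are a natural starting point.

# Appendix

## A Proofs

### A.1 Two Lemmas

**Proof of Lemma 1.** Under Assumption 1, each observed measure is the sum of two strata:

- $Q_0$: never takers and compliers;
- $P_0$: never takers and defiers;
- $P_1$: always takers and compliers;
- $Q_1$: always takers and defiers.

So never takers have $Y_0$-measure $Q_0-\mu_0$, always takers have $Y_1$-measure $P_1-\mu_1$, and the defier measures are as stated. All these measures and $\mu_0,\mu_1$ are nonnegative exactly when $c_0\le\mu_0\le Q_0$ and $c_1\le\mu_1\le P_1$. Both defier measures have mass $m-\phi$, so Assumption 2.1 says $m\le\phi+\delta$.

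For the converse, give the four strata these measures and couplings, and set $Y_1=Y_0$ for always takers and never takers. The four sums then reproduce the data. *QED.*

The second lemma concerns two measures $\mu_0,\mu_1$ on $\mathbb R$ with the same finite mass $m$. Let $F_d$ and $q_d$ be their distribution and quantile functions, and put

$$
\eta=\mu_0-\mu_1,\qquad H=F_0-F_1,\qquad S(r)=\operatorname{Leb}\{t\in(0,m-r):q_1(t+r)>q_0(t)\}.
$$

For a coupling $\gamma$, write $\operatorname{ben}(\gamma)=\gamma\{y_1>y_0\}$ and $\operatorname{harm}(\gamma)=\gamma\{y_1<y_0\}$. For $0\le r\le m$, let $\gamma_r$ be the image of Lebesgue measure on $(0,m)$ under

$$
t\mapsto\big(q_0(t),\ q_1(t+r \bmod m)\big).
$$

Such shifts are the classical extremal couplings for Makarov's bounds (Frank, Nelsen and Schweizer 1987).

**Lemma 2.**

*(a)* $\operatorname{ben}(\gamma_r)\ge S(r)$*. If* $r\ge\sup(-H)$*, then also* $\operatorname{harm}(\gamma_r)\le r$.

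*(b) A coupling with* $\operatorname{ben}\le s$ *and* $\operatorname{harm}\le r$ *exists if and only if* $s\ge\sup H$*,* $r\ge\sup(-H)$ *and* $s+r\ge|\eta_+|$.

*(c) Let* $H\ge0$*. Define* $\bar w$ *as in Section 2.4.2, from* $w=\mu_0\wedge\mu_1$ *and* $g(y)=\min\{H(y-),H(y)\}$*. In any coupling with no harm, the part off the diagonal has marginals* $\eta_++v$ *and* $\eta_-+v$ *with* $0\le v\le\bar w$*. For* $\gamma_0$*, we have* $v=\bar w$.

*(d) Every coupling satisfies* $\operatorname{ben}(\gamma)\le S(\operatorname{harm}(\gamma))$.

**Proof of Lemma 2.** (a) The first claim is immediate. Let $r\ge\sup(-H)$ and $t<m-r$. If $y<q_0(t)$, then $F_1(y)\le F_0(y)+r<t+r$, so $y<q_1(t+r)$. Hence $q_1(t+r)\ge q_0(t)$, and harm can occur only for $t\ge m-r$.

(b) For necessity, note that

$$
H(y)=\gamma\{y_0\le y<y_1\}-\gamma\{y_1\le y<y_0\},
$$

and that the diagonal carries mass at most $|\mu_0\wedge\mu_1|=m-|\eta_+|$.

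For sufficiency, put $\mu_0\wedge\mu_1$ on the diagonal. It remains to couple $\eta_+$ with $\eta_-$, which have mass $T=|\eta_+|$ and the same difference $H$. They are mutually singular, so each of their couplings has $\operatorname{ben}+\operatorname{harm}=T$. By (a) and necessity, one coupling has harm exactly $\sup(-H)$. By symmetry, another has benefit exactly $\sup H$. Some mixture of the two has benefit $\min\{s,T-\sup(-H)\}$. Its harm is $\max\{T-s,\sup(-H)\}\le r$.

(c) Let $\gamma$ have no harm, and let $\kappa\le w$ be the measure of the common value on the diagonal. The off-diagonal marginals are $\sigma_0=\eta_++v$ and $\sigma_1=\eta_-+v$, where $v=w-\kappa$. We have

$$
H(y)=\gamma\{y_0\le y<y_1\}\ge\sigma_0\{y\},\qquad H(y-)=\gamma\{y_0<y\le y_1\}\ge\sigma_1\{y\}.
$$

Thus $v\{y\}\le g(y)$.

For rational $t$, let $B_t=\{y<t:H(y)=0\}$. If $B_t$ is nonempty, choose $z_1,z_2,\ldots\in B_t$ such that every point of $B_t$ is at most some $z_k$. Then $\{y_0\in B_t,\ y_1>t\}$ is covered by the null sets $\{y_0\le z_k<y_1\}$. Taking the union over $t$ gives $\sigma_0\{H=0\}=0$. The mirror argument gives $\sigma_1\{y:H(y-)=0\}=0$. So $v\{g=0\}=0$, and $v\le\bar w$.

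Now take $\gamma_0$, which has no harm by (a). Since $\mu_0\{y\}-\mu_1\{y\}=H(y)-H(y-)$, we have for every $y$

$$
F_1(y)-F_0(y-)=w\{y\}-g(y).
$$

The equality $q_0(t)=q_1(t)=y$ requires $F_0(y-)\le t\le F_1(y)$, and it holds whenever both inequalities are strict. So $\kappa\{y\}=(w\{y\}-g(y))_+$, and $\kappa$ gives no mass to the set of non-atoms of $w$ at which $g>0$. Hence $v\ge\bar w$.

(d) Let $r=\operatorname{harm}(\gamma)$, and delete the part of $\gamma$ on $\{y_1<y_0\}$. The remainder has no harm, has mass $m-r$, and has marginal distribution functions $F_0'\le F_0$ and $F_1'\ge F_1-r$. By (c), its benefit is at most that of the quantile coupling of these marginals, which is $\operatorname{Leb}\{t:q_1'(t)>q_0'(t)\}$. Finally, $q_0'(t)\ge q_0(t)$ and $q_1'(t)\le q_1(t+r)$. *QED.*

### A.2 Proofs of Propositions 1, 2 and 5

For an admissible pair, let $H=F_0-F_1$. By Lemma 1, the corresponding difference for defiers is $H-\Delta$. By Lemma 2(a) and (b), the least possible share of harmed defiers is therefore $\sup(\Delta-H)$.

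**Proof of Proposition 1 and the first claim of Proposition 5.** *Existence and the upper bound.* For $m\in M$, add to $c_0$ the lowest part of $Q_0-c_0$ of mass $m-|c_0|$. Add to $c_1$ the highest part of $P_1-c_1$ of mass $m-|c_1|$. Atoms are split if necessary. This gives an admissible pair with distribution functions $F_0^m$ and $F_1^m$. Every admissible pair of mass $m$ has $F_0\le F_0^m$ and $F_1\ge F_1^m$.

Take a compatible distribution with complier share $m$ and harmed-complier share $r$. Lemma 2(b) gives $r\ge r_c(m)$, and the harmed-defier share is at least $r_f(m)$. So $(m,r)$ satisfies the constraints in (2). Since $q_0\ge q_0^m$ and $q_1\le q_1^m$, Lemma 2(d) bounds the supercomplier share by $S(m,r)$.

Conversely, let $(m,r)$ satisfy those constraints. Use the pair $(F_0^m,F_1^m)$, couple the compliers by $\gamma_r$, and couple the defiers with harm $r_f(m)$. By Lemmas 1 and 2(a), the result is compatible and has supercomplier share at least $S(m,r)$. This proves (2). Since $r_c(m)\le m$, it also proves the existence criterion.

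*The lower bound.* Given a compatible distribution, set $\eta=\mu_0-\mu_1$. Admissibility gives the first constraint in (4). It also gives the second, because

$$
\mu_0\ge c_0\vee(c_1+\eta)=c_0+(\eta-e)_+ .
$$

The harmed-complier share is at most $r=\varepsilon-\sup(\Delta-H)$. Lemma 2(b) then yields the third constraint, and shows that the supercomplier share is at least the objective in (3).

Conversely, if $\eta$ satisfies (4), then $\mu_0=c_0\vee(c_1+\eta)$ and $\mu_1=\mu_0-\eta$ form an admissible pair. Lemma 2(b) supplies a complier coupling with harm at most $r$ and benefit at most the objective. Coupling the defiers with least harm gives a compatible distribution.

The densities $d\eta/d(P+Q)$ allowed by the first constraint in (4) form a weak-* compact subset of $L^\infty(P+Q)$. The objective and the left sides of the last two constraints are suprema of weak-* continuous affine functions. So the minimum is attained. Mixtures of compatible distributions are compatible, so every value in $[L,U)$ is attained. *QED.*

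**Proof of Propositions 2(a) and 5(a).** With $\varepsilon=1$ the harm cap is vacuous, so a compatible distribution exists exactly when $M$ is nonempty.

*The upper bound.* Call the stated infimum $K$. For any $y$, a complier who gains has $Y_0<y$ or $Y_1>y$. Bounding $\mu_0(<y)$ and $\mu_1(>y)$ by admissibility gives $U\le K$.

For the reverse inequality, use the pair $(F_0^{\overline m},F_1^{\overline m})$. For this pair $K=\inf_y[\mu_0(<y)+\mu_1(>y)]\le\overline m$. Let $0<k<K$ and $r=\overline m-k$. Suppose that $q_1(t+r)\le y:=q_0(t)$ for some $t\in(0,k)$. Then $\mu_0(<y)\le t$ and $\mu_1(>y)\le k-t$, contradicting $k<K$. So $\operatorname{ben}(\gamma_r)\ge k$, and $U\ge K$.

*The lower bound.* By Lemma 2(b), $L$ is the minimum of $\sup H$ over admissible pairs. For given $m$, the function $H$ is smallest at every $y$ for the pair that takes the highest part of $Q_0-c_0$ and the lowest part of $P_1-c_1$. For that pair,

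$$
H(y)=\max\{c_0(\le y),\,m-Q_0(>y)\}-\min\{P_1(\le y),\,m-c_1(>y)\}.
$$

Hence $L=\min_{m\in M}\max\{K_1,\ K_2-m,\ m-K_3\}$, where

$$
K_1=\sup_y\max\{c_0(\le y)-P_1(\le y),\ c_1(>y)-Q_0(>y)\},
$$

$$
K_2=\sup_y\{c_0(\le y)+c_1(>y)\},\qquad K_3=\inf_z\{Q_0(>z)+P_1(\le z)\}.
$$

We use three inequalities:

$$
\underline m-K_3\le K_1,\qquad K_2-\min\{|Q_0|,|P_1|\}\le K_1,\qquad K_2-K_3\le2K_1. \tag{A1}
$$

The first two follow directly from $c_0\le Q_0$ and $c_1\le P_1$. For the third, consider

$$
c_0(\le y)+c_1(>y)-Q_0(>z)-P_1(\le z).
$$

If $y\le z$, then $c_1\le P_1$ bounds this by $[c_0(\le y)-P_1(\le y)]+[c_1(>z)-Q_0(>z)]$. If $y>z$, then $c_0\le Q_0$ gives the same bound with $y$ and $z$ exchanged.

Clearly $L\ge\max\{K_1,K_2-\overline m\}$. The choice $m=\max\{\underline m,\min\{\overline m,K_2-K_1\}\}$ attains this value, because the first and third inequalities in (A1) give $m-K_3\le K_1$. The second inequality lets us replace $\overline m$ by $\phi+\delta$. When $\delta=1$, we have $\phi+\delta\ge|P_1|$, so the term $K_2-\phi-\delta$ is at most $K_1$. *QED.*

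**Proof of Propositions 2(b) and 5(b).** The formula for $U$ is (2) with $\varepsilon=0$. We turn to existence and $L$.

*Step 1: Reformulation.* With $\varepsilon=0$, the last constraint in (4) is $H\ge\Delta_+$, and the objective in (3) is $|\eta_+|$. Let

$$
N=Q_0-c_0,\qquad A=P_1-c_1,\qquad \Gamma(y)=\Delta(y)_+-e(\le y).
$$

Note that $\Gamma(-\infty)=0$, and write $\Gamma_\infty=\Gamma(\infty)=-e(\mathbb R)$. A measure $\eta$ is feasible exactly when $\eta=e+\nu-\alpha$ for some $0\le\nu\le N$ and $0\le\alpha\le A$ such that

$$
|\nu|-|\alpha|=\Gamma_\infty,\qquad |\nu|\le\phi+\delta-|c_0|,\qquad \nu(\le y)-\alpha(\le y)\ge\Gamma(y)\ \text{ for all }y. \tag{A2}
$$

For feasible $\eta$, one may take $\nu=(\eta-e)_+$ and $\alpha=(\eta-e)_-$.

Split $N=N'+N''$ and $A=A'+A''$, where

$$
N'=N\wedge e_-=e_--\rho_1,\qquad A'=A\wedge e_+=e_+-\rho_0 .
$$

In the rest of this proof, $N(y)$, $N'(y)$ and $N''(y)$ denote masses of $(-\infty,y]$, while $A(y)$, $A'(y)$ and $A''(y)$ denote masses of $(y,\infty)$. Define

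$$
k_0=\sup\Gamma,\qquad k_1=\sup(\Gamma-N'),\qquad k_2=\sup(\Gamma-A'),\qquad k_3=\sup(\Gamma-N'-A').
$$

Since $|e_+|+\Gamma(y)=\Delta(y)_++e_-(\le y)+e_+(>y)$, we have

$$
|e_+|+k_1=\Phi(\rho_1,e_+),\qquad |e_+|+k_2=\Phi(e_-,\rho_0),\qquad |e_+|+k_3=\Phi(\rho_1,\rho_0).
$$

Also $|c_0|+k_0=\Phi(c_1,c_0)$ and $|c_0|=|e_+|+|c_0\wedge c_1|$. The claimed formula is therefore

$$
L=|e_+|+\max\{k_3,\ k_1+k_2+|c_0|-\phi-\delta\}. \tag{A3}
$$

Because $Q_1+c_1=P_1\vee Q_1$ and $P_0+c_0=P_0\vee Q_0$, condition (5) is equivalent to

$$
\Gamma(y)\le N(y)\quad\text{and}\quad\Gamma(y)\le\Gamma_\infty+A(y)\qquad\text{for all }y. \tag{A4}
$$

*Step 2: Necessity.* Conditions (A2) imply (A4) and $k_0\le|\nu|\le\phi+\delta-|c_0|$. These are the conditions of Proposition 5(b).

Take $\nu=(\eta-e)_+$ and $\alpha=(\eta-e)_-$, and put $\nu''=(\nu-N')_+$ and $\alpha'=\alpha\wedge A'$. Comparing densities separately where $\eta\ge e$ and where $\eta<e$ gives $\eta_+=e_++\nu''-\alpha'$. We also have

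$$
\nu(\le y)\le\min\{|\nu|,\ N'(y)+|\nu''|\},\qquad -\alpha(\le y)\le\min\{0,\ A'(y)-|\alpha'|\}.
$$

Substituting into the last condition of (A2) yields

$$
|\nu''|\ge k_1,\qquad |\nu|-|\alpha'|\ge k_2,\qquad |\nu''|-|\alpha'|\ge k_3 .
$$

Hence $|\eta_+|\ge|e_+|+k_3$ and $|\eta_+|+|\nu|\ge|e_+|+k_1+k_2$. So $L$ is at least the right side of (A3).

*Step 3: Construction.* Assume (A4) and $k_0\le\phi+\delta-|c_0|$. We first show that $k_0+k_3\le k_1+k_2$. If $y\le z$, then

$$
\Gamma(y)+\Gamma(z)-N'(z)-A'(z)\le[\Gamma(y)-N'(y)]+[\Gamma(z)-A'(z)].
$$

If $y>z$, the same left side is at most $[\Gamma(z)-N'(z)]+[\Gamma(y)-A'(y)]$. Taking suprema proves the claim.

Set

$$
\tau=\min\{\phi+\delta-|c_0|,\ k_1+k_2-k_3\}\ge k_0,
$$

$$
n'=\tau-k_1,\qquad a'=\tau-k_2,\qquad a''=k_2-\Gamma_\infty .
$$

The definitions of the $k_i$, together with (A4), give

$$
0\le k_0-k_1\le n'\le k_2-k_3\le|N'|,\qquad 0\le k_1\le|N''|,
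$$

$$
0\le k_0-k_2\le a'\le k_1-k_3\le|A'|,\qquad 0\le a''\le|A''|.
$$

Let $\nu$ be the lowest part of $N'$ of mass $n'$ plus the lowest part of $N''$ of mass $k_1$. Let $\alpha$ be the highest part of $A'$ of mass $a'$ plus the highest part of $A''$ of mass $a''$. Then $|\nu|=\tau$ and $|\nu|-|\alpha|=\Gamma_\infty$.

It remains to check that $\Theta(y)=\nu(\le y)-\alpha(\le y)$ is at least $\Gamma(y)$. By construction,

$$
\Theta(y)=\min\{N'(y),n'\}+\min\{N''(y),k_1\}-(a'-A'(y))_+-(a''-A''(y))_+ .
$$

Consider two cases.

(i) Suppose $N''(y)<k_1$. For $z\le y$, (A4) gives $\Gamma(z)-N'(z)\le N''(y)<k_1$. So $k_1$ is the supremum over $z>y$. It follows that $k_1\le k_0-N'(y)$ and $k_1\le k_3+A'(y)$. Hence $N'(y)\le n'$ and $A'(y)\ge a'$.

(ii) Suppose $A''(y)<a''$. For $z\ge y$, (A4) gives $\Gamma(z)-A'(z)\le\Gamma_\infty+A''(y)<k_2$. So $k_2$ is the supremum over $z<y$. It follows that $k_2\le k_0-A'(y)$ and $k_2\le k_3+N'(y)$. Hence $A'(y)\le a'$ and $N'(y)\ge n'$.

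The two cases cannot occur together, for then

$$
k_2=\sup_{z<y}[\Gamma(z)-A'(z)]\le N(y)-A'(y)<n'+k_1-a'=k_2 .
$$

So $\Theta(y)=N(y)$ in case (i), and $\Theta(y)=\Gamma_\infty+A(y)$ in case (ii). Both are at least $\Gamma(y)$ by (A4). If neither case occurs, $\Theta(y)$ equals one of

$$
\tau,\qquad k_1+N'(y),\qquad k_2+A'(y),\qquad k_1+k_2-\tau+N'(y)+A'(y).
$$

Each is at least $\Gamma(y)$, since $\tau\ge k_0$ and $k_1+k_2-\tau\ge k_3$. Thus (A2) holds, which proves existence.

In $\eta=e+\nu-\alpha$, the part of $\nu$ taken from $N'\le e_-$ cancels against $e_-$. The part of $\alpha$ taken from $A'\le e_+$ cancels against $e_+$. Therefore

$$
|\eta_+|\le|e_+|-a'+k_1=|e_+|+k_1+k_2-\tau,
$$

which is the right side of (A3).

Finally, (A4) implies $k_0\le k_1+k_2-k_3\le|N|\le\phi+1-|c_0|$. So when $\delta=1$, the condition on $k_0$ and the second term in (A3) are both redundant. *QED.*

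**Proof of Propositions 2(c) and 5(c).** We have $|c_0|=\phi+|(P_0-Q_0)_+|$ and $|c_1|=\phi+|(Q_1-P_1)_+|$. So with $\delta=0$, the set $M$ is nonempty exactly when $Q_0\ge P_0$ and $P_1\ge Q_1$. In that case $(c_0,c_1)$ is the only admissible pair, $m=\phi$, $\eta=Q-P$ and $H=\Delta$. Substituting into (2), (3) and the existence criterion gives the results. *QED.*

### A.3 Proofs of Propositions 3, 4 and 6

**Proof of Proposition 3.** (a) Necessity holds by the definition of $L$ and $U$. For the converse we use the Jankov–von Neumann theorem (Kechris 1995, Theorems 18.1 and 21.10). It states that if $C$ is a Borel subset of a product of two standard Borel spaces, then its projection on the first factor is universally measurable, and some universally measurable map on that projection has its graph in $C$.

The set of pairs $(x,\lambda)$ such that the distribution $\lambda$ is compatible at $x$ is Borel, because agreement with the data can be checked on rational half-lines. The map $\lambda\mapsto\lambda(G=cc)$ is also Borel. Projecting shows that $L$ and $U$ are universally measurable.

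Given $s$ as in the statement, take a Borel version of it. For almost every $x$, Proposition 1 provides a compatible $\lambda$ with $\lambda(G=cc)=s(x)$. The theorem selects such a $\lambda_x$ measurably, and we may take the selection to be Borel after changing it on a null set. Draw $(X,Z)$ from its observed distribution, and then draw the potential variables from $\lambda_X$, independently of $Z$ given $X$. This model has the required properties.

(b) The supercomplier mean is $E[hs]/E[s]$. It is at most $t$ for all attainable $s$ with $E[s]>0$ exactly when $\sup_sE[(h-t)s]\le0$. By (a), this supremum is at most $E[(h-t)_+U-(t-h)_+L]$. The attainable functions

$$
s_k=L+(1-1/k)(U-L)1_{\{h>t\}}
$$

approach that value. This gives $\theta_U$, and replacing $h$ by $-h$ gives $\theta_L$. The attainable functions form a convex set, and the ratio is continuous along segments, so the identified set is an interval.

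(c) Sufficiency is immediate. Suppose both conditions fail. Then there is a Borel set $B$ such that $\{X\in B,\ U(X)>L(X)\}$ and $\{X\notin B,\ U(X)>0\}$ both have positive probability. The function $(L+U)/2$ is attainable, and so is the function that equals $L$ on $B$ and $(L+U)/2$ elsewhere. They give different values of $\Pr(X\in B\mid G=cc)$. *QED.*

**Proof of Proposition 4.** Delete the supercompliers from a compatible distribution. What remains induces the modified data, has the same masses of defiers and harmed individuals, and contains no supercompliers. Conversely, adding compliers with outcome measure $\sigma$ to any such remainder gives a compatible distribution.

The proofs in Section A.2 use only $|P|=|Q|\le1$, so they apply to the modified data. Since the minimum in (3) is attained, a remainder with no supercompliers exists exactly when (3) is feasible with value zero.

For $\delta=\varepsilon=1$, apply Propositions 2(a) and 5(a) to the modified data. The displayed inequalities say that $K_1=0$. At $y=\pm\infty$, they also imply $\underline m\le\overline m$. *QED.*

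**Proof of Proposition 6.** The only admissible pair is $(c_0,c_1)$, with $\eta=Q-P$ and $H=\Delta\ge0$. By Lemma 2(c), every compatible distribution has $\sigma_0=\eta_++v$ with $0\le v\le\bar w$.

Conversely, fix such a $v$ and apply Lemma 2(c) to the pair $(\eta_++v,\ \eta_-+v)$. Its difference of distribution functions is again $\Delta$, and its overlap is $v$. Since $v\{y\}\le g(y)$ for all $y$ and $v\{g=0\}=0$, its quantile coupling has no harm and no mass on the diagonal. Placing $w-v$ on the diagonal completes a coupling of $(c_0,c_1)$ with $\sigma_0=\eta_++v$, which is compatible by Lemma 1.

Taking masses gives $L$ and $U$. Finally, $\bar w=0$ exactly when $w(\{g>0\})=0$. *QED.*
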